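\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, enumerate, hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\cores}{\mathrm{cor}}
\newcommand{\Ks}{K^{\mathrm{sep}}}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}

\begin{document}

\title{Rationally Connected Varieties Over Large Simple Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

\textit{Which varieties must have a rational point once the first-order theory of the ground field is simple?} For large fields the conjectured answer is: all geometrically integral ones. This has been verified for conics, and over perfect fields for Severi--Brauer varieties and other homogeneous spaces of connected linear groups. Here we prove it for all smooth projective separably rationally connected varieties, and we deduce that large simple fields of characteristic zero are $C_1$.

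A field $K$ is \textbf{large} \cite{Pop} if every smooth $K$-curve with a $K$-point has infinitely many. It is \textbf{simple} if its theory in the language of rings is simple, and \textbf{bounded} if it has finitely many separable extensions of each degree. It is \textbf{pseudo algebraically closed} (PAC) if every geometrically integral $K$-variety has a $K$-point. Bounded PAC fields are large and simple, and it has long been asked whether there are other infinite simple fields. Pillay, Scanlon and Wagner \cite{PSW} showed that supersimple fields have trivial Brauer group, and Martin-Pizarro and Pillay \cite{MP} found points on generic elliptic and hyperelliptic curves over them. Recently Conant, Freitag, Terry, Tran, Walsberg and Ye \cite{CFTTWY} constructed a stable field that is not PAC, conditionally on an announced proof of the geometric Lang conjecture. Their field is not large, so the following form of the problem remains: \textit{is every large simple field PAC?}

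The closest earlier work is that of Pillay and Walsberg \cite{PW}. They prove that a large simple field is bounded, that its absolute Galois group is projective, and that every curve of genus zero over it has a point. See \cite{KMW} for a shorter proof of boundedness, and \cite{JTWY} for the stable case. Such Galois-theoretic information does not produce points on other rationally connected varieties. Ax \cite{Ax} found fields of cohomological dimension one that are not $C_1$, and Colliot-Th\'el\`ene and Madore \cite{CTM} found del Pezzo surfaces without points over such fields. We settle the rationally connected case of the question above, in every characteristic.

\vspace{0.5pc}
\noindent\textbf{Theorem A.} \textit{Over a large simple field, every smooth projective separably rationally connected variety has a rational point.}
\vspace{0.5pc}

Recall that a field is $\mathbf{C_1}$ if every form of degree $d$ in more than $d$ variables has a nontrivial zero. Koll\'ar \cite{Ko3} proved that PAC fields of characteristic zero are $C_1$, so the conjecture predicts the same for large simple fields. Theorem A confirms this prediction.

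\vspace{0.5pc}
\noindent\textbf{Theorem B.} \textit{Every large simple field of characteristic zero is $C_1$.}
\vspace{0.5pc}

In characteristic zero the proof needs much less than simplicity. Section 4 isolates the one obstruction that can occur.

\vspace{0.5pc}
\noindent\textbf{Theorem C.} \textit{Let $K$ be a bounded large field of characteristic zero and cohomological dimension at most one. Then at least one of the following holds:
\begin{enumerate}
\item every smooth projective rationally connected $K$-variety has a $K$-point, and $K$ is $C_1$;
\item $K$ has a definable subring $R\neq K$ with fraction field $K$, and so has the strict order property.
\end{enumerate}}
\vspace{0.5pc}

We do not prove that large simple fields are PAC. Our argument depends on rational curves and gives nothing for curves of positive genus.

The proof replaces a minimal Galois extension over which the variety has a point, solvable or not, by a torsor under a finite \emph{commutative} group scheme. We deform this torsor into ramified covers of the line that still map to the variety, and look for a fiber with a rational point. The deformation method is the smoothing of combs of Koll\'ar, Miyaoka and Mori \cite{KMM}, which Koll\'ar \cite{Ko2} first used over large fields. Colliot-Th\'el\`ene \cite{CT} and Moret-Bailly \cite{MB} used deformations to construct Galois covers with a prescribed fiber, and moving the branch points of a cover is the central idea of Graber, Harris and Starr \cite{GHS}.

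\section{Background on large fields and rational curves}

Let $K$ be a field. Finite extensions of $K$ are regarded as interpreted in $K$ through a basis, and ``definable'' allows parameters. We use the following notation.
\begin{itemize}
\item For $M/K$ finite separable, $R_{M/K}$ is Weil restriction. We identify $M$ with the set of $K$-points of the affine space $R_{M/K}\A^1$.
\item A \textbf{generator} of $M$ is an element $\theta$ with $M=K(\theta)$.
\item For a prime $\ell\neq\mathrm{char}\,K$ we put $C=\mu_\ell$ and $\pi(y)=1-y^\ell$. We call this the \textbf{multiplicative case}.
\item For $\ell=\mathrm{char}\,K$ we put $C=\Z/\ell$ and $\pi(y)=y^\ell-y$. We call this the \textbf{additive case}.
\end{itemize}
The group $C$ acts on $\PP^1$, by multiplication or by translation, and $\pi\colon\PP^1\to\PP^1$ is the quotient map. The fiber $\pi^{-1}(0)$ is reduced and equals $C\subset\A^1$. The fixed points of $C$ are $0$ and $\infty$ in the multiplicative case, and $\infty$ in the additive case. If $w\in M$ is not a branch value of $\pi$, we write $\kappa(w)\in H^1(M,C)$ for the class of the torsor $\pi^{-1}(w)$. It is the class of $1-w$ in $M^\times/M^{\times\ell}$, respectively of $w$ in $M/\pi(M)$.

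Let $B$ be a $K$-variety and $b\in B(K)$. A set $U\subset B(K)$ is a \textbf{neighborhood} of $b$ if there is a smooth morphism $h\colon W\to B$, with $W$ affine, such that $b\in h(W(K))\subset U$. These are the neighborhoods in the \'etale-open topology of \cite{JTWY}. We need only three of their properties.
\begin{enumerate}
\item[(N1)] Finite intersections of neighborhoods are neighborhoods, and so are their preimages under morphisms. This follows by taking fiber products.
\item[(N2)] If $K$ is large, a neighborhood in an affine space of positive dimension is infinite. Indeed, a smooth connected $K$-variety with a $K$-point has a Zariski dense set of $K$-points \cite{Pop}.
\item[(N3)] If $K'/K$ is finite separable and $U$ is a neighborhood of $0$ in $\A^1_{K'}$, then $U\cap K$ is a neighborhood of $0$ in $\A^1_K$. This follows by applying $R_{K'/K}$ to $h$ and using (N1).
\end{enumerate}

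Being large, bounded, simple, or of cohomological dimension at most one passes to finite separable extensions. Over a bounded field, $H^1(K,N)$ is finite for every finite Galois module $N$ (\cite{Se}, III.4.1). We also use the next four results.

\begin{thm}[\cite{PW}]\label{pw}
A large simple field is bounded, and its absolute Galois group has cohomological dimension at most one.
\end{thm}

\begin{thm}[\cite{Wa}, Section 4.2]\label{chain}
\
\begin{enumerate}
\item Let $\mathcal H$ be a uniformly definable family of subgroups of a group definable in a simple theory. There are a finite intersection $H_0$ of members of $\mathcal H$ and an integer $d$ such that $[H_0:H_0\cap H]\le d$ for all $H\in\mathcal H$.
\item (Schlichting) Let $\mathcal H$ be a family of subgroups of a group, with $[H:H\cap H']$ bounded for $H,H'\in\mathcal H$. Some subgroup is commensurable with the members of $\mathcal H$ and is invariant under every automorphism that permutes them.
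\end{enumerate}
\end{thm}

\begin{thm}[\cite{Ko1}, IV.3.9, I.2.17 and II.1.7]\label{curves}
Let $X$ be a smooth projective $K$-variety.
\begin{enumerate}
\item If $X$ is separably rationally connected, any finite subset of $X(\overline K)$ lies in the image of a morphism $g\colon\PP^1_{\overline K}\to X_{\overline K}$ with $g^*T_X$ ample.
\item Let $\mathcal D\to B$ be a flat projective family of curves, and let $f\colon\mathcal D_b\to X$ be a morphism from a reduced fiber. If $H^1(\mathcal D_b,f^*T_X)=0$, then $\mathrm{Hom}_B(\mathcal D,X\times B)\to B$ is smooth at $[f]$.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{HX}, Theorem 1.2]\label{hx}
Let $K$ have characteristic zero, and let $Y\to\PP^1_K$ be a morphism from an integral projective variety whose general fiber is smooth and rationally connected. Then the fiber over any $K$-point contains a geometrically integral, rationally connected $K$-subvariety.
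\end{thm}

\section{Construction of a rational point over a large simple field}

This section contains the proofs of Theorems A and B. All of the geometry is in Proposition \ref{deform}, which holds over any field.

Fix a $K$-variety $X$ and a finite Galois module $N$, viewed as an \'etale group scheme. Call a class in $H^1(K,N)$ \textbf{good} if the corresponding $N$-torsor admits a $K$-morphism to $X$. The trivial torsor has a $K$-point, so if $0$ is good then $X(K)\ne\emptyset$.

\begin{prop}\label{deform}
Let
\begin{enumerate}
\item $X$ be a smooth projective separably rationally connected $K$-variety with $X(K)=\emptyset$,
\item $N$ be a finite Galois module killed by a prime $\ell$, and
\item $\mathcal A\subset H^1(K,N)$ be a finite nonempty set of good classes.
\end{enumerate}
Then there is a finite Galois extension $M\ne K$, over which $N$ and $C$ are constant, with the following property. For every injective homomorphism $\iota\colon C_M\to N_M$ and every generator $\theta$ of $M$, there is a neighborhood $U$ of $0$ in $M$ such that, for all $\delta\in U$,
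\begin{enumerate}
\item $\theta+\delta\notin K$, and
\item the class
$$c+\cores_{M/K}\,\iota_*\,\kappa\Big(\frac{\delta}{s-\theta}\Big)$$
is good for every $c\in\mathcal A$ and every $s\in K$.
\end{enumerate}
\end{prop}

\begin{proof}
\textit{Step 1: the field $M$.} For each $c\in\mathcal A$, fix a torsor $Z$ of class $c$ and a $K$-morphism $\varphi\colon Z\to X$. Given $z\in Z(\Ks)$ and an injection $\iota\colon C\to N$ over $\Ks$, we claim there is a morphism $g_{\iota,z}\colon\PP^1\to X$ over $\Ks$ such that
\begin{equation}\label{tooth}
g_{\iota,z}(\zeta)=\varphi(z+\iota(\zeta))\ \text{ for all }\zeta\in C,
\qquad H^1\big(\PP^1,g_{\iota,z}^*T_X\otimes\mathcal O(-\ell)\big)=0.
\end{equation}
By Theorem \ref{curves}(1) there is a morphism $g$ over $\overline K$, with $g^*T_X$ ample, that takes these values at some points $q_\zeta$. We may assume that the $q_\zeta$ lie in $\A^1$. Choose a polynomial $h$ of degree $\ell$ with $h(\zeta)=q_\zeta$ for all $\zeta\in C$. Then $(g\circ h)^*T_X$ is a sum of line bundles of degree at least $\ell$, so $g\circ h$ satisfies \eqref{tooth}. The morphisms satisfying \eqref{tooth} thus form a nonempty $\Ks$-scheme, which is smooth by the vanishing of $H^1$. It therefore has a $\Ks$-point, proving the claim.

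There are only finitely many triples $(c,\iota,z)$. Let $M/K$ be a finite Galois extension that splits $N$, $C$ and the torsors $Z$, and over which all the $g_{\iota,z}$ are defined. Since $X(M)\neq\emptyset$, we have $M\ne K$. Now fix $\iota$ and $\theta$. By (N1) it is enough to find $U$ for one class $c=[Z]$.

\textit{Step 2: a family of covers of the line.} Put $G=\Gal(M/K)$ and $\theta_\sigma=\sigma(\theta)$ for $\sigma\in G$. Over $M$, the space $R_{M/K}\A^1$ has coordinates $\delta_\sigma$, and a $K$-point $\delta\in M$ has coordinates $\sigma(\delta)$. Let $B$ be the open $K$-subvariety on which
\begin{equation}\label{distinct}
\theta_\sigma+\delta_\sigma\notin\{\theta_\tau,\ \theta_\tau+\delta_\tau\}\qquad\text{whenever }\sigma\ne\tau.
\end{equation}
It contains $0$, and $\theta+\delta\notin K$ for every $\delta\in B(K)$.

Write $\pi=P/Q$, where $P$ and $Q=y_0^\ell$ are forms of degree $\ell$ in the homogeneous coordinates $y_0,y_1$, with $y=y_1/y_0$. Write also $s=s_1/s_0$. Consider the equations
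\begin{equation}\label{family}
(s_1-\theta_\sigma s_0)\,P(y_\sigma)=\delta_\sigma s_0\,Q(y_\sigma),\qquad\sigma\in G,
\end{equation}
in $B_M\times\PP^1\times(\PP^1)^G$. Galois permutes them, so they define a closed $K$-subscheme
$$\mathcal Y\subset B\times\PP^1\times R_{M/K}\PP^1.$$
The equation indexed by $\sigma$ leaves finitely many choices for $y_\sigma$ unless $s=\theta_\sigma$. As the $\theta_\sigma$ are distinct, all fibers of $\mathcal Y\to B$ have dimension one. Hence $\mathcal Y$ is a relative complete intersection, and is flat and projective over $B$.

The finite \'etale group $\Gamma=R_{M/K}C$ becomes $C^G$ over $M$, and acts on $\mathcal Y$ through the coordinates $y_\sigma$. Let $\alpha\colon\Gamma\to N$ be the composite of $R_{M/K}(\iota)$ with the trace $R_{M/K}N\to N$. On the factor indexed by $\sigma$, it is the conjugate of $\iota$ by $\sigma$, and so is injective. Let $\Gamma$ act on $\mathcal Y\times Z$ by
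$$\gamma\cdot(y,z)=(\gamma y,\ z-\alpha(\gamma)).$$

This action is free. Indeed, by \eqref{family}, $y_\sigma=\infty$ forces $s=\theta_\sigma$, and in the multiplicative case $y_\sigma=0$ forces $s=\theta_\sigma+\delta_\sigma$. By \eqref{distinct}, at any geometric point of $\mathcal Y$ at most one coordinate $y_\sigma$ is fixed by $C$. So the stabilizer of the point lies in a single factor of $C^G$, and that factor acts freely on $Z$. It follows that
$$\mathcal D=(\mathcal Y\times Z)/\Gamma$$
is flat and projective over $B$, that its formation commutes with base change, and that $\mathcal Y\times Z\to\mathcal D$ is \'etale.

Let $\delta\in B(K)$ and $s\in K$, and put $w=\delta/(s-\theta)$. Since $s\ne\theta+\delta$, the element $w$ is not a branch value of $\pi$. The fiber of $\mathcal Y$ over $(\delta,s)$ is the $\Gamma$-torsor $R_{M/K}(\pi^{-1}(w))$. Under Shapiro's isomorphism $H^1(K,\Gamma)=H^1(M,C)$, its class is $\kappa(w)$ and the map $\alpha_*$ is $\cores_{M/K}\circ\iota_*$. Therefore
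\begin{equation}\label{fiber}
\text{the fiber of $\mathcal D$ over $(\delta,s)$ is an $N$-torsor of class }\ c+\cores_{M/K}\,\iota_*\,\kappa(w).
\end{equation}

\textit{Step 3: the curve $\mathcal D_0$.} At $\delta=0$ the equations are $(s_1-\theta_\sigma s_0)P(y_\sigma)=0$, and $P$ has $\ell$ simple zeros. So $\mathcal Y_0$ is a nodal curve. Over $M$ it is the union of $\PP^1\times C^G$ and, for each $\sigma$, of the curve on which $s=\theta_\sigma$, the coordinate $y_\sigma$ is arbitrary, and $y_\tau\in C$ for $\tau\neq\sigma$.

Passing to the quotient, $\mathcal D_0$ is a nodal curve which is the union of two smooth curves:
$$\PP^1\times Z\qquad\text{and}\qquad T=(\PP^1_M\times_M Z_M)/C.$$
Here $C$ acts by $\zeta\cdot(y,z)=(\zeta y,\ z-\iota(\zeta))$, and the $M$-scheme $T$ is regarded as a $K$-scheme. The two curves meet transversally over the closed point $s=\theta$. If $e\in C$ is the identity element, then the point $[e,z]$ of $T$ is glued to the point $(\theta,z)$.

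Choose a representative $z$ of each orbit of $\iota(C)$ on $Z(M)$. The maps $y\mapsto[y,z]$ identify $T$ with a disjoint union of copies of $\PP^1_M$. The copy belonging to $z$ contains exactly $\ell$ nodes, namely $[\zeta,z]=[e,z+\iota(\zeta)]$ for $\zeta\in C$.

Map $\PP^1\times Z$ to $X$ by the second projection followed by $\varphi$. Map the copy of $\PP^1_M$ belonging to $z$ by $g_{\iota,z}$ followed by $X_M\to X$. By \eqref{tooth} these maps agree at the nodes, so they define a $K$-morphism $f\colon\mathcal D_0\to X$. Put $E=f^*T_X$ and consider the exact sequence
$$0\to E|_T(-\text{nodes})\to E\to E|_{\PP^1\times Z}\to0.$$
The left term has no $H^1$ by \eqref{tooth}. The right term is trivial on each geometric component, so it has no $H^1$ either. Thus $H^1(\mathcal D_0,E)=0$.

\textit{Step 4: deformation.} By Theorem \ref{curves}(2), the $K$-point $[f]$ has an affine open neighborhood $W$ in $\mathrm{Hom}_B(\mathcal D,X\times B)$ that is smooth over $B$. Let $U$ be the image of $W(K)$ in $B(K)$. For each $\delta\in U$ there is a $K$-morphism $\mathcal D_\delta\to X$. Restricting it to the fiber over any $s\in K$ and using \eqref{fiber} gives (2).
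\end{proof}

The essential feature of Proposition \ref{deform} is that $U$ does not depend on $s$. If $X$ has no point, this uniformity forces a character of $M$ to be constant on an unexpectedly big set.

\begin{prop}\label{character}
Let
\begin{enumerate}
\item $K_0$ be a bounded field of cohomological dimension at most one, and
\item $X$ be a smooth projective separably rationally connected $K_0$-variety with $X(K_0)=\emptyset$.
\end{enumerate}
Then there are a finite separable extension $K/K_0$, a finite Galois extension $M/K$ with $M\neq K$, a prime $\ell$, and a nonzero homomorphism $\psi\colon H^1(M,C)\to\Z/\ell$ with the following property. For every generator $\theta$ of $M/K$ there is a neighborhood $U_\theta$ of $0$ in $M$ such that
\begin{equation}\label{constant}
\theta+\delta\notin K\quad\text{and}\quad\psi\Big(\kappa\Big(\frac{\delta}{s-\theta}\Big)\Big)=0\qquad\text{for all }\delta\in U_\theta\text{ and }s\in K.
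\end{equation}
\end{prop}

\begin{proof}
As $X$ is smooth, it has a point over a finite Galois extension $L/K_0$. Choose an intermediate field $K$ that is maximal subject to $X(K)=\emptyset$, and put $\Delta=\Gal(L/K)$. Then $\Delta\ne1$, and $X(L^H)\ne\emptyset$ for every proper subgroup $H$ of $\Delta$.

Let $\ell$ be a prime dividing $|\Delta|$, and let $\varepsilon\colon\F_\ell[\Delta]\to\F_\ell$ be the augmentation. Put
$$N=\varepsilon^{-1}(0),\qquad Z=\varepsilon^{-1}(1),$$
with Galois acting through left multiplication by $\Delta$. Then $Z$ is an $N$-torsor. The elements of $\F_\ell[\Delta]$ fixed by $\Delta$ are the multiples of the sum of all group elements, and these have augmentation $0$. So $\Delta$ has no fixed point on $Z$, and each closed point of $Z$ has the form $\mathrm{Spec}\,L^H$ with $H\ne\Delta$. Hence the class of $Z$ is good.

The group $V=H^1(K,N)$ is finite. Let $\mathcal A\subset V$ be the set of \emph{all} good classes. It is nonempty and does not contain $0$. Apply Proposition \ref{deform} to obtain $M$ and neighborhoods $U_{\iota,\theta}$. Let $\Sigma\subset V$ be the subgroup generated by all the classes
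$$\cores_{M/K}\,\iota_*\,\kappa\big(\delta/(s-\theta)\big),\qquad\delta\in U_{\iota,\theta},\ s\in K,$$
as $\iota$ and $\theta$ vary. Translation by each of these classes maps $\mathcal A$ into itself, so $\mathcal A$ is a union of cosets of $\Sigma$. Thus $\Sigma\ne V$, and some nonzero homomorphism $\chi\colon V\to\Z/\ell$ vanishes on $\Sigma$.

The corestriction $H^1(M,N)\to V$ is surjective, because its cokernel embeds in $H^2$ of the kernel of the trace $R_{M/K}N\to N$, and this $H^2$ is zero. Over $M$, the module $N$ is a direct sum of copies of $C$. So $\psi=\chi\circ\cores_{M/K}\circ\iota_*$ is nonzero for some injection $\iota$. Take $U_\theta=U_{\iota,\theta}$.
\end{proof}

We now convert \eqref{constant} into a definable subring or subgroup. Regard $\psi$ as a character of $M^\times$ in the multiplicative case, and of $(M,+)$ in the additive case. Since $H^1(M,C)$ is finite, each fiber of $\psi$ is a finite union of cosets of $M^{\times\ell}$, respectively of $\pi(M)$. In particular $\psi$ is definable in $K$.

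\begin{lem}\label{subring}
In the situation of Proposition \ref{character}, suppose that $K$ is large and that we are in the multiplicative case. Then $K$ has a definable subring $R\ne K$ that is a neighborhood of $0$. Any such subring has fraction field $K$, and its existence gives $K$ the strict order property.
\end{lem}

\begin{proof}
For a generator $\theta$, define $\phi_\theta\colon K\to\Z/\ell$ by $\phi_\theta(s)=\psi(s-\theta)$. Condition \eqref{constant} says that
\begin{equation}\label{mult}
\psi(s-\theta-\delta)=\phi_\theta(s)\qquad\text{for all }\delta\in U_\theta\text{ and }s\in K.
\end{equation}

Some $\phi_\theta$ is not constant. To see this, suppose that all are constant. If $\eta$ is a generator then so is $\theta=(1-\eta)^{-1}$, and
$$\psi(\eta)=\psi\Big(\frac{1-\theta}{-\theta}\Big)=\phi_\theta(1)-\phi_\theta(0)=0.$$
The generators are the $K$-points of a nonempty Zariski open subset of $R_{M/K}\A^1$. As $K$ is infinite, every element of $M^\times$ is a quotient of two generators. So $\psi=0$, a contradiction.

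Fix $\theta$ such that $\phi=\phi_\theta$ is not constant, and put
$$A=\{t\in K\mid\phi(s+t)=\phi(s)\text{ for all }s\in K\},\qquad R=\{r\in K\mid rA\subset A\}.$$
Then $A$ is a proper definable additive subgroup of $K$, and $R$ is a definable subring. By \eqref{mult}, $A$ contains every $t\in K$ with $-t\in U_\theta$. So $A\ne0$ by (N1) and (N2). As $A$ is neither $0$ nor $K$, we get $R\ne K$.

Next let $r\in K^\times$ satisfy $(r^{-1}-1)\theta\in U_\theta$. By (N1), such elements $r$ form a neighborhood of $1$. By \eqref{mult},
$$\phi(rs)=\psi(r)+\psi(s-r^{-1}\theta)=\psi(r)+\phi(s)\qquad\text{for all }s\in K.$$
For $t\in A$ this gives $\phi(rs+rt)=\psi(r)+\phi(s+t)=\phi(rs)$ for all $s$, and so $rt\in A$. Thus $r\in R$. Hence $R$ is a neighborhood of $1$, and therefore also of $0$.

Finally, let $R\neq K$ be any definable subring that is a neighborhood of $0$. For $x\in K^\times$, the neighborhood $R\cap x^{-1}R$ contains some $r\ne0$ by (N2), and $x=(xr)/r$. So $K$ is the fraction field of $R$, and $R$ is not a field. If $a\in R$ is a nonzero nonunit, then $R\supsetneq aR\supsetneq a^2R\supsetneq\cdots$ is an infinite chain of uniformly definable sets. This is the strict order property.
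\end{proof}

\begin{lem}\label{additive}
In the situation of Proposition \ref{character}, suppose that $K$ is large and that we are in the additive case. Then $K$ is not simple.
\end{lem}

\begin{proof}
Fix a generator $\theta$. For $s\in K$ let $\psi_s(\delta)=\psi(\delta/(s-\theta))$, and put
$$A=\bigcap_{s\in K}\ker\psi_s.$$
This is a definable additive subgroup of $M$, and it contains $U_\theta$ by \eqref{constant}. If $s\ne s'$, then $\psi_s-\psi_{s'}$ has the form $\delta\mapsto\psi(x\delta)$ with $x\in M^\times$, and so is nonzero. Thus $M/A$ has infinitely many characters, and $A$ has infinite index in $M$.

Suppose that $K$ is simple. Apply Theorem \ref{chain}(1) to the family $\{xA\mid x\in M^\times\}$. We obtain an intersection $A_0$ of $m$ of its members, and an integer $d$, with $[A_0:A_0\cap xA]\le d$ for all $x$. Then $[A_0:A_0\cap xA_0]\le d^m$ for all $x\in M^\times$. By Theorem \ref{chain}(2), applied to the family $\{xA_0\}$, the group $A_0$ is commensurable with a subgroup that is invariant under multiplication by $M^\times$. That subgroup is $0$ or $M$.

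Now $A_0$ is a neighborhood of $0$ by (N1), so it is infinite by (N2). Hence $A_0$ has finite index in $M$. Since $A_0\subset xA$ for some $x$, so does $A$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $K_0$ be large and simple, and suppose that some smooth projective separably rationally connected $K_0$-variety has no $K_0$-point. By Theorem \ref{pw} we may apply Proposition \ref{character}. The resulting field $K$ is again large and simple. The additive case is excluded by Lemma \ref{additive}. The multiplicative case is excluded by Lemma \ref{subring}, because a simple theory does not have the strict order property.
\end{proof}

Theorem B follows from Theorem A and the next lemma, a standard consequence of the theorem of Hogadi and Xu.

\begin{lem}\label{c1}
Let $K$ be a field of characteristic zero over which every smooth projective rationally connected variety has a point. Then $K$ is $C_1$.
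\end{lem}

\begin{proof}
Let $f$ be a nonzero form of degree $d$ in $n>d$ variables. We may assume that $d\ge2$. Choose a form $g$ of degree $d$, not proportional to $f$, that defines a smooth hypersurface. The total space of the pencil spanned by $f$ and $g$ is integral, and its general member is a smooth Fano hypersurface, hence rationally connected (\cite{Ko1}, V.2.13). By Theorem \ref{hx}, the hypersurface $f=0$ contains a geometrically integral, rationally connected $K$-subvariety. A projective resolution of this subvariety has a $K$-point, whose image is a nontrivial zero of $f$.
\end{proof}

\section{Bounded Fields and Definable Subrings}

Simplicity was used in Section 3 for three purposes: to control the Galois group through Theorem \ref{pw}, to exclude the additive case, and to rule out the strict order property. In characteristic zero the additive case does not arise. So it is enough to assume the conclusion of Theorem \ref{pw}, and we obtain the following sharper form of Theorem C.

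\begin{thm}\label{dichotomy}
Let
\begin{enumerate}
\item $K_0$ be a bounded large field of characteristic zero and cohomological dimension at most one, and
\item $X$ be a smooth projective rationally connected $K_0$-variety with $X(K_0)=\emptyset$.
\end{enumerate}
Then $K_0$ has a definable subring $R_0\ne K_0$ that is a neighborhood of $0$ in the \'etale-open topology.
\end{thm}

\begin{proof}
In characteristic zero, $X$ is separably rationally connected. Proposition \ref{character} and Lemma \ref{subring} give a finite extension $K/K_0$ and a definable subring $R\ne K$ that is a neighborhood of $0$ and has fraction field $K$. Put $R_0=R\cap K_0$. This ring is definable in $K_0$, and it is a neighborhood of $0$ by (N3). If $R_0=K_0$, then $R$ is a finite-dimensional $K_0$-algebra without zero divisors. It is then a field, and so equals $K$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem C]
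If every smooth projective rationally connected $K$-variety has a $K$-point, then (1) holds by Lemma \ref{c1}. Otherwise Theorem \ref{dichotomy} applies, and (2) follows from the last paragraph of the proof of Lemma \ref{subring}.
\end{proof}

The hypothesis on the cohomological dimension is necessary for (1), since $C_1$ fields have cohomological dimension at most one (\cite{Se}, II.3.2). For bounded large fields without the strict order property, it is therefore the only condition.

\begin{cor}
Let $K$ be a bounded large field of characteristic zero without the strict order property. The following are equivalent.
\begin{enumerate}
\item $K$ has cohomological dimension at most one.
\item $K$ is $C_1$.
\item Every smooth projective rationally connected $K$-variety has a $K$-point.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem C shows that (1) implies (3), Lemma \ref{c1} shows that (3) implies (2), and we have just recalled that (2) implies (1).
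\end{proof}

\end{document}
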